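# A Diagonal Argument for the Cartesian Closedness of Real Analytic Mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kriegl and Michor that real analytic mappings between complete dual pairs form a cartesian closed category. The mappings and the function spaces are the original ones, defined by testing along curves. The proof rests on a sequential test for geometric growth. This test allows us to replace a curve by rescaled Taylor polynomials which all lie in one Banach space. Hartogs' theorem for real analytic mappings follows from the same argument.

**Contents**

0. Introduction
1. Curves and geometric growth
2. Curves in function spaces
3. Mappings along pairs of curves
4. Cartesian closedness

## 0. Introduction

How much analysis is needed to see that $f:W\times U\to F$ is real analytic exactly when $\check f:W\to C^\omega(U,F)$ is? This exponential law is the main theorem of Kriegl and Michor [4, 5.12]; see also [5, 11.18]. Their proof uses the holomorphic exponential law, the structure of spaces of holomorphic germs, a uniform boundedness principle, free convenient vector spaces, and a Hartogs theorem proved with Faà di Bruno's formula.

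The simplest later proof known to us is that of Kriegl, Michor and Rainer [6], which covers Denjoy–Carleman classes as well. It tests mappings along plots defined on Banach spaces, and it builds the function spaces from Whitney jets. As the introduction of [6] points out, the fact that curves suffice still depends on [4]. The recent extension to closed sets in [8] also builds on the exponential law of [4].

Here we prove the theorem as stated in [4], including the completeness of $C^\omega(U,F)$. None of the tools just listed is used. We need Taylor's formula, Cauchy's inequalities in one variable, Mackey's theorem on weakly bounded sets, and one application of Baire's theorem with polarization.

The main obstacle is that a real analytic curve need not be given by its Taylor series. An example is $t\mapsto(1/(1+k^2t^2))_{k\in\mathbb N}$ in $\mathbb R^{\mathbb N}$; compare [4, 1.2]. So estimates on Banach spaces do not apply to such a curve directly. But if a Cauchy estimate fails, it fails along a sequence, and the $n$-th member of that sequence involves only finitely many derivatives. We replace the curve by the corresponding Taylor polynomial and divide the variable by $n$. The resulting polynomials converge to a constant in a single Banach space, and there the estimate is easy. The same test describes the curves in the function spaces. It treats all four combinations of smooth and real analytic dependence at once.

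Several ideas come from earlier work. Expressing analyticity by the boundedness of weighted Taylor coefficients is the idea of [4, 1.4, 1.5], and it is also used in [6]. The seminorms in 2.1 are variants of those of Vogt [9]. The argument with Baire's theorem in 3.1 is that of Bochnak and Siciak [1], as presented in [4, 2.2, 2.4]. The reduction to pairs of curves follows [4, 5.12]. Our contribution is to attach the weight to the position in a sequence rather than to the order of a derivative, and to use this in 2.4 and 3.2.

As in [4] and [6], the elements of smooth convenient calculus are assumed. What we use of it is listed in 1.2. No result on real analytic mappings in infinite dimensions is assumed.

## 1. Curves and geometric growth

**1.1. Definitions.** These are the notions of [4, 1.2, 2.6, 3.11, 5.4]. The letters $\alpha$ and $\beta$ always stand for $\infty$ or $\omega$.

A *dual pair* is a real vector space $E$ with a point separating space $E'$ of linear functionals. A subset is *bounded* if every $\lambda\in E'$ is bounded on it. For a bounded absolutely convex set $B$, let $E_B$ be its linear span, normed by the Minkowski functional of $B$. We call $B$ a *Banach disk* if $E_B$ is complete. The pair is *complete* if every bounded set lies in a Banach disk. The product $G\times E$ has the dual $G'\oplus E'$, and it is complete if both factors are.

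A curve $c:\mathbb R\to E$ is $C^\alpha$ if $\lambda\circ c$ is $C^\alpha$ for every $\lambda\in E'$. A set $U\subseteq E$ is *$c^\infty$-open* if its preimage under every $C^\infty$-curve is open. A mapping $f:U\to F$ is *smooth* if it takes $C^\infty$-curves in $U$ to $C^\infty$-curves. It is *real analytic* if, in addition, it takes $C^\omega$-curves in $U$ to $C^\omega$-curves.

The space $C^\infty(\mathbb R,\mathbb R)$ has its usual Fréchet topology. For open $V\subseteq\mathbb C$, let $\mathcal H(V)$ be the Fréchet space of holomorphic functions on $V$. Let $\mathcal H(\mathbb R)$ be the locally convex inductive limit of the $\mathcal H(V)$ with $V\supseteq\mathbb R$. The space $C^\omega(\mathbb R,\mathbb R)$ is topologized as a real subspace of $\mathcal H(\mathbb R)$. Both spaces $C^\beta(\mathbb R,\mathbb R)$ are paired with their continuous duals. By Mackey's theorem, the bounded sets of the pair are those of the topology.

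Finally, $C^\omega(U,F)$ is the space of real analytic mappings $U\to F$. Its dual is spanned by the functionals
$$f\mapsto \ell(\lambda\circ f\circ c),$$
where $\beta\in\{\infty,\omega\}$, $c$ is a $C^\beta$-curve in $U$, $\lambda\in F'$, and $\ell\in C^\beta(\mathbb R,\mathbb R)'$.

**1.2. Facts from the smooth theory.** Let $E$ be a complete dual pair and let $U\subseteq E$ be $c^\infty$-open. With its weak topology, $E$ is a convenient vector space, and the following holds; see [3] or [5].

1. A $C^\infty$-curve $c$ has derivatives $c^{(k)}:\mathbb R\to E$ with $\lambda\circ c^{(k)}=(\lambda\circ c)^{(k)}$ for all $\lambda\in E'$. Bounded linear functionals are smooth. ([5, 2.14, 2.11].)
2. The set $U\cap E_B$ is open in $E_B$ for every Banach disk $B$. ([5, 2.13].)
3. A smooth $f:U\to\mathbb R$ has iterated derivatives $d^kf(x):E^k\to\mathbb R$, which are symmetric, $k$-linear and bounded. If $\gamma$ maps an open subset of $\mathbb R^2$ smoothly into $U$, then $f\circ\gamma$ is $C^\infty$ in the classical sense, and its partial derivatives are given by the chain rule. ([2], [5, 3.4, 3.18, 5.11].)

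**1.3. Notation.** For $p=(t,k)\in\mathbb R\times\mathbb N_0$ and a smooth curve or function $c$, put
$$|p|:=k,\qquad D_pc:=\frac{c^{(k)}(t)}{k!}.$$
An *$\omega$-window* is a set $K\times\mathbb N_0$, and an *$\infty$-window* is a set $K\times\{0,\dots,m\}$, where $K$ is a compact interval.

Let $(a_i)_{i\in I}$ be a family of real numbers in which each index has an *order* $|i|\in\mathbb N_0$. The family *grows geometrically* if there are $C,\rho\ge1$ with
$$|a_i|\le C\rho^{|i|}\quad\text{for all } i\in I.$$
Below, an index $(p,q)$ has order $|p|+|q|$. An index $(h,q)$, where $h$ is a function, has order $|q|$.

**1.4. Lemma (Diagonal test).**

1. *If $(a_i)$ grows geometrically, then $(n^{-|i_n|}a_{i_n})_{n\ge1}$ is bounded for every sequence $(i_n)$ in $I$.*
2. *If not, there is a sequence $(i_n)$ with $n^{-|i_n|}|a_{i_n}|>n$ for all $n$. Each of its subsequences, renumbered, has the same property.*

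*Proof.* (1) The terms with $n\ge\rho$ are bounded by $C$.

(2) Let $i_n$ violate the estimate for $C=\rho=n$. Passing to a subsequence can only lower the number $n$ attached to a given index, so the inequality persists. ∎

## 2. Curves in function spaces

**2.1. Lemma (Bounded sets).** *A set $\mathcal B$ of smooth functions on $\mathbb R$ is contained and bounded in $C^\beta(\mathbb R,\mathbb R)$ if and only if $(D_qh)_{(h,q)\in\mathcal B\times Q}$ grows geometrically for every $\beta$-window $Q$. Each functional $D_q$ is continuous on $C^\beta(\mathbb R,\mathbb R)$.*

For a one-point set $\mathcal B$, this is the classical description of $C^\beta$-functions.

*Proof.* For $\beta=\infty$ this restates the definition of the topology. Let $\beta=\omega$.

($\Rightarrow$) Let $(q_n)$ be a sequence in $Q=K\times\mathbb N_0$, and put
$$N(h):=\sup_n\, n^{-|q_n|}|D_{q_n}h|.$$
Given an open $V\supseteq\mathbb R$, choose $r>0$ such that the closed $r$-neighborhood $K_r$ of $K$ in $\mathbb C$ lies in $V$. Cauchy's inequalities give
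$$N(h)\le\sup_n\,(nr)^{-|q_n|}\cdot\sup_{K_r}|h|\qquad\text{for }h\in\mathcal H(V).$$
The first factor is finite, since $nr\ge1$ for large $n$. So $N$ is a continuous seminorm on every $\mathcal H(V)$, hence on $\mathcal H(\mathbb R)$. In particular $D_{q_1}$ is continuous.

It follows that $N$ is bounded on $\mathcal B$. Thus $n^{-|q_n|}D_{q_n}h_n$ is bounded for every sequence $(h_n,q_n)$ in $\mathcal B\times Q$. By 1.4 the family grows geometrically.

($\Leftarrow$) For $t\in\mathbb R$, let $C_t,\rho_t$ be constants for the window $[t-1,t+1]\times\mathbb N_0$. Let $\Delta_t\subseteq\mathbb C$ be the open disk with center $t$ and radius $1/(2\rho_t)$. The Taylor series at $t$ of any $h\in\mathcal B$ converges on $\Delta_t$, and its sum is bounded by $2C_t$. By Taylor's formula, the sum equals $h$ on $\Delta_t\cap\mathbb R$.

If two of these disks meet, their intersection is convex and contains a real interval, so the two sums agree on it. Hence $\mathcal B$ is the image of a locally uniformly bounded subset of $\mathcal H(\bigcup_t\Delta_t)$, and is therefore bounded. ∎

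**2.2. Lemma (Completeness).** *The dual pairs $C^\beta(\mathbb R,\mathbb R)$ are complete. If $F$ is complete, so is $C^\omega(U,F)$.*

*Proof.* We use a standard criterion: a pair $E$ is complete if and only if $\sum a_nx_n$ converges weakly for all bounded sequences $(x_n)$ and all $a\in\ell^1$. For necessity, sum the series in a Banach space $E_B$. For sufficiency, let $S$ be bounded and map $\ell^1(S)$ to $E$ by $a\mapsto\sum_{x\in S}a_xx$. The image $B$ of the closed unit ball is bounded, absolutely convex, and contains $S$. The space $E_B$ is the quotient of $\ell^1(S)$ by a closed subspace, so $B$ is a Banach disk.

Let $(h_n)$ be bounded in $C^\beta(\mathbb R,\mathbb R)$, and let $a\in\ell^1$. On each $\beta$-window choose constants $C,\rho$ for $(h_n)$ by 2.1. The smooth functions satisfying all these estimates form a bounded subset $\mathcal A$ of $C^\beta(\mathbb R,\mathbb R)$, again by 2.1. The series $h=\sum a_nh_n$ may be differentiated term by term, so
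$$h-\sum_{n\le m}a_nh_n\in\Big(\sum_{n>m}|a_n|\Big)\mathcal A\qquad\text{for all }m\ge0.$$
Thus $h\in C^\beta(\mathbb R,\mathbb R)$, and the series converges to $h$ in this space.

Now let $(f_n)$ be bounded in $C^\omega(U,F)$. Testing with constant curves shows that each sequence $(f_n(x))$ is bounded in $F$. So $f(x):=\sum a_nf_n(x)$ exists. For $\lambda\in F'$ and a $C^\beta$-curve $c$ in $U$, the series $\sum a_n\,\lambda\circ f_n\circ c$ converges in $C^\beta(\mathbb R,\mathbb R)$ by the previous paragraph. Its sum is $\lambda\circ f\circ c$. Hence $f\in C^\omega(U,F)$, and $\sum a_nf_n$ converges weakly to $f$. ∎

**2.3. Definition.** For a smooth function $g$ on $\mathbb R^2$ and $p=(s,j)$, $q=(t,k)$, put
$$D_{p,q}\,g:=\frac{\partial_1^j\partial_2^kg(s,t)}{j!\,k!}.$$
We say that $g$ is *of class $C^{\alpha,\beta}$* if it is smooth and $(D_{p,q}\,g)_{(p,q)\in P\times Q}$ grows geometrically for every $\alpha$-window $P$ and every $\beta$-window $Q$.

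**2.4. Theorem (Curves in $C^\beta(\mathbb R,\mathbb R)$).** *A function $g:\mathbb R^2\to\mathbb R$ is of class $C^{\alpha,\beta}$ if and only if $\check g:s\mapsto g(s,\cdot)$ is a $C^\alpha$-curve in $C^\beta(\mathbb R,\mathbb R)$.*

*Proof.* ($\Rightarrow$) Put $g_j(s):=\partial_1^jg(s,\cdot)$. By 2.1, each $g_j$ maps compact intervals to bounded subsets of $C^\beta(\mathbb R,\mathbb R)$. For $0<|u|\le1$ and every $q$, Taylor's formula gives
$$\left|D_q\,\frac{g_j(s+u)-g_j(s)-u\,g_{j+1}(s)}{u^2}\right|\le\sup_{|s'-s|\le1}|D_q\,g_{j+2}(s')|.$$
So for fixed $s$ and $j$ these quotients form a bounded set, by 2.1. Hence $(\ell\circ g_j)'=\ell\circ g_{j+1}$ for every $\ell\in C^\beta(\mathbb R,\mathbb R)'$. Thus $\check g$ is a smooth curve, and $D_qD_p\check g=D_{p,q}\,g$.

Let $(p_n)$ be a sequence in an $\alpha$-window $P$, and put $h_n:=n^{-|p_n|}D_{p_n}\check g$. For a $\beta$-window $Q$, let $C,\rho$ be constants for $P\times Q$. Then
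$$|D_qh_n|\le C\,(\rho/n)^{|p_n|}\rho^{|q|}\qquad\text{for }q\in Q,$$
and $(\rho/n)^{|p_n|}$ is bounded in $n$. So $(h_n)$ is bounded by 2.1. Therefore
$$n^{-|p_n|}D_{p_n}(\ell\circ\check g)=\ell(h_n)$$
is bounded for every $\ell$. By 1.4 and 2.1, the function $\ell\circ\check g$ is $C^\alpha$.

($\Leftarrow$) By 2.2 and 1.2.1, the derivatives $\check g^{(j)}(s)$ exist in $C^\beta(\mathbb R,\mathbb R)$. Let $(p_n,q_n)$ be a sequence in a product $P\times Q$ of an $\alpha$-window and a $\beta$-window. Define $h_n$ as above.

Every $\ell\circ\check g$ is $C^\alpha$, so $(\ell(h_n))$ is bounded by 2.1 and 1.4. This means that $(h_n)$ is bounded. Applying 2.1 and 1.4 once more, we find that
$$n^{-|q_n|}D_{q_n}h_n=n^{-|p_n|-|q_n|}D_{q_n}D_{p_n}\check g$$
is bounded. By 1.4, the family $(D_qD_p\check g)$ grows geometrically on $P\times Q$.

In particular, the functions $g_{jk}(s,t):=(\check g^{(j)}(s))^{(k)}(t)$ are locally bounded. We have $\partial_2g_{jk}=g_{j,k+1}$ by definition, and $\partial_1g_{jk}=g_{j+1,k}$ because the $D_q$ are continuous. Each $g_{jk}$ thus has locally bounded partial derivatives, and so is continuous. Hence $g=g_{00}$ is smooth, and $D_{p,q}\,g=D_qD_p\check g$ satisfies the required estimates. ∎

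## 3. Mappings along pairs of curves

A function $f:U\to\mathbb R$ is *real analytic along affine lines* if every function $t\mapsto f(x+tv)$ is real analytic on the open set where it is defined. For a polynomial $\pi(y,z)$ with coefficients in a normed space, let $\|\pi\|$ be the sum of the norms of all its coefficients, including the constant one.

**3.1. Lemma (Substitution of polynomials).** *Let $U$ be $c^\infty$-open in a complete dual pair $E$, and let $f:U\to\mathbb R$ be smooth and real analytic along affine lines. For each $x\in U$ and each Banach disk $B$ there is a $\delta>0$ with the following property. If $\pi:\mathbb R^2\to E_B$ is a polynomial with $\|\pi\|<\delta$, then $f(x+\pi)$ is defined near $(0,0)$, and all its Taylor coefficients there have modulus at most $|f(x)|+1$.*

*Proof.* By 1.2.3, the forms $A_k:=d^kf(x)/k!$ are continuous on $(E_B)^k$. Write $A_k(v^k)$ for $A_k(v,\dots,v)$. These numbers are the Taylor coefficients at $0$ of the real analytic function $t\mapsto f(x+tv)$. So $E_B$ is the union of the closed sets
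$$\{v\in E_B: |A_k(v^k)|\le m^k\text{ for all }k\ge1\},\qquad m\in\mathbb N.$$
By Baire's theorem, one of them contains a closed ball, say with center $v_0$ and radius $r>0$.

We apply the polarization identity [7]
$$k!\,A_k(v_1,\dots,v_k)=\sum_{\varepsilon\in\{0,1\}^k}(-1)^{k-\sum\varepsilon_i}A_k\Big(\big(v_0+\textstyle\sum_i\varepsilon_iv_i\big)^k\Big)$$
to vectors with $\|v_i\|\le r/k$. It gives
$$\|A_k\|\le\frac{(2mk/r)^k}{k!}\le R^k\quad\text{for }k\ge1,\qquad\text{where }R:=2em/r.$$

By 1.2.2 we can choose $0<\delta\le1/(2R)$ such that $x+v\in U$ whenever $\|v\|<\delta$. For such $v$, both $f(x+tv)$ and $\sum_kA_k(v^k)t^k$ are real analytic in $t$ on an open interval containing $[-1,1]$. They agree near $0$, hence also at $t=1$. Thus
$$f(x+v)=f(x)+\sum_{k\ge1}A_k(v^k)\qquad\text{for }\|v\|<\delta.$$

If $\|\pi\|<\delta$ and $|y|,|z|\le1$, we may substitute $v=\pi(y,z)$. By multilinearity, $A_k(\pi^k)$ is a real polynomial with
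$$\|A_k(\pi^k)\|\le R^k\|\pi\|^k\le2^{-k}.$$
So on $[-1,1]^2$ the function $f(x+\pi)$ is the sum of a power series whose coefficients have absolute sum at most $|f(x)|+1$. ∎

**3.2. Theorem (Cauchy estimates along pairs of curves).** *Let $W\subseteq G$ and $U\subseteq E$ be $c^\infty$-open in complete dual pairs. Let $f:W\times U\to\mathbb R$ be smooth and real analytic along affine lines. If $b$ is a $C^\alpha$-curve in $W$ and $c$ is a $C^\beta$-curve in $U$, then $g(s,t):=f(b(s),c(t))$ is of class $C^{\alpha,\beta}$.*

*Proof.* By 1.2.3, $g$ is smooth. Suppose that the estimate in 2.3 fails on $P\times Q$. By 1.4.2 there are $p_n=(s_n,j_n)\in P$ and $q_n=(t_n,k_n)\in Q$ with
$$n^{-j_n-k_n}\,|D_{p_n,q_n}\,g|>n\qquad\text{for all }n,\tag{1}$$
and we may assume that $s_n\to s$ and $t_n\to t$. Put $x:=(b(s),c(t))$ and
$$\pi_n(y,z):=\Big(\sum_{m\le j_n}\frac{b^{(m)}(s_n)}{m!}\Big(\frac yn\Big)^m,\ \sum_{m\le k_n}\frac{c^{(m)}(t_n)}{m!}\Big(\frac zn\Big)^m\Big)-x.$$

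**Claim.** *There is a Banach disk $B\subseteq G\times E$ such that all $\pi_n$ have coefficients in $(G\times E)_B$, and $\|\pi_n\|\to0$.*

Consider the vectors
$$n^{-m/2}\,\frac{b^{(m)}(s_n)}{m!}\quad(n\ge1,\ m\le j_n)\qquad\text{and}\qquad\frac{b(s_n)-b(s)}{s_n-s}\quad(s_n\ne s).$$
Let $\lambda\in G'$. The points $(s_n,m)$ lie in $P$, so 2.1 gives $C,\rho$ with $|\lambda(b^{(m)}(s_n))|/m!\le C\rho^m$. Hence $\lambda$ is bounded by $C$ on the vectors of the first kind with $n\ge\rho^2$. Only finitely many vectors of that kind have $n<\rho^2$. On the vectors of the second kind, $\lambda$ is bounded by the mean value theorem.

So these vectors form a bounded subset of $G$. The corresponding vectors for $c$ form a bounded subset of $E$. Choose a Banach disk $B\subseteq G\times E$ containing both sets, placed in their respective factors. Then for $n\ge2$
$$\|\pi_n\|\le|s_n-s|+|t_n-t|+2\sum_{m\ge1}n^{-m/2},$$
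which tends to $0$. This proves the claim.

By the chain rule, the coefficient of $y^jz^k$ in the Taylor series of $f(b_1(y),c_1(z))$ at $(0,0)$ depends only on the $j$-jet of the curve $b_1$ and the $k$-jet of the curve $c_1$ at $0$. Therefore the coefficient of $y^{j_n}z^{k_n}$ is the same for the two functions
$$f(x+\pi_n(y,z))\qquad\text{and}\qquad g\Big(s_n+\frac yn,\ t_n+\frac zn\Big).$$
For the second function it is $n^{-j_n-k_n}D_{p_n,q_n}\,g$. For the first it has modulus at most $|f(x)|+1$ when $n$ is large, by the claim and 3.1. This contradicts (1). ∎

## 4. Cartesian closedness

**4.1. Theorem (Cartesian closedness).** *Let $E$, $F$, $G$ be complete dual pairs, and let $U\subseteq E$ and $W\subseteq G$ be $c^\infty$-open. Then $C^\omega(U,F)$ is a complete dual pair. For a mapping $f:W\times U\to F$ the following conditions are equivalent.*

1. *$f$ is real analytic.*
2. *$f$ is smooth, and $\lambda\circ f$ is real analytic along affine lines for every $\lambda\in F'$.*
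3. *For all $\alpha,\beta$, all $C^\alpha$-curves $b$ in $W$, all $C^\beta$-curves $c$ in $U$, and all $\lambda\in F'$, the function $g(s,t):=\lambda(f(b(s),c(t)))$ is of class $C^{\alpha,\beta}$.*
4. *The mapping $\check f:w\mapsto f(w,\cdot)$ has values in $C^\omega(U,F)$, and $\check f:W\to C^\omega(U,F)$ is real analytic.*

*In particular, the category of complete dual pairs and real analytic mappings is cartesian closed.*

*Proof.* Completeness is 2.2.

(1) $\Rightarrow$ (2). Let $x\in W\times U$ and $v\in G\times E$. For small $\eta>0$, the real analytic curve $\tau\mapsto x+(\eta\sin\tau)v$ stays in $W\times U$ (a device from [4, 2.8]). The sine has a real analytic inverse near $0$. So $t\mapsto\lambda(f(x+tv))$ is real analytic near $0$, and $x$ was arbitrary.

(2) $\Rightarrow$ (3). Apply 3.2 to $\lambda\circ f$.

(3) $\Rightarrow$ (1). A $C^\alpha$-curve in $W\times U$ is a pair $(b,c)$ of $C^\alpha$-curves. The corresponding function $g$ is of class $C^{\alpha,\alpha}$, so $h(t):=g(t,t)$ is smooth. For $(t,k)$ in an $\alpha$-window $P$, with constants $C,\rho$ for $P\times P$, we have
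$$|D_{(t,k)}h|=\Big|\sum_{j=0}^kD_{(t,j),(t,k-j)}\,g\Big|\le(k+1)\,C\rho^k\le C(2\rho)^k.$$
By 2.1, the function $h=\lambda\circ f\circ(b,c)$ is $C^\alpha$.

(3) $\Leftrightarrow$ (4). Since constant curves $b$ are allowed, $\check f$ has values in $C^\omega(U,F)$ if and only if $g(s,\cdot)\in C^\beta(\mathbb R,\mathbb R)$ for all $s$ and all $g$ as in (3). In that case, by the definition of the dual of $C^\omega(U,F)$, the mapping $\check f$ is real analytic if and only if $s\mapsto\ell(g(s,\cdot))$ is $C^\alpha$ for all these $g$ and all $\ell\in C^\beta(\mathbb R,\mathbb R)'$. So (4) says exactly that each $\check g$ is a $C^\alpha$-curve in $C^\beta(\mathbb R,\mathbb R)$. By 2.4 this is (3).

Real analytic mappings are closed under composition by definition, and the category has finite products. The equivalence of (1) and (4), for $U=E$ and $W=G$, gives the natural bijection $f\mapsto\check f$ which makes $C^\omega(E,F)$ an exponential object. ∎

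**4.2. Remarks.** For $G=0$, the equivalence of (1) and (2) is Hartogs' theorem for real analytic mappings [4, 2.7].

A bounded linear functional on a complete dual pair is smooth by 1.2.1 and affine on lines, so it is real analytic. Hence enlarging the dual to all bounded linear functionals changes neither the bounded sets nor the $C^\alpha$-curves. This applies in particular to $C^\omega(U,F)$. So 4.1 also gives the theorem in its formulation for convenient vector spaces, [4, 6.1] and [5, 11.18].
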